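\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\fks}{\mathfrak{s}}
\newcommand{\fkt}{\mathfrak{t}}
\newcommand{\fkB}{\mathfrak{B}}
\newcommand{\fkO}{\mathfrak{O}}
\newcommand{\fkR}{\mathfrak{R}}
\newcommand{\fkS}{\mathfrak{S}}
\newcommand{\fkX}{\mathfrak{X}}
\newcommand{\fkY}{\mathfrak{Y}}
\newcommand{\fkZ}{\mathfrak{Z}}
\newcommand{\bC}{\mathbf C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BG}{\mathbb G}
\newcommand{\BN}{\mathbb N}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\CH}{\mathcal H}
\newcommand{\CO}{\mathcal O}
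\newcommand{\CP}{\mathcal P}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}
\title[Smoothness and rationality of the center]{Smoothness and rationality of the center of Hecke algebras}
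\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$p$-adic groups, Hecke algebras, types, Bernstein center, unramified Brauer group}
\subjclass[2020]{22E50, 14E08, 20C08}

\begin{abstract}
Let $F$ be a non-archimedean local field of residue characteristic $p$. We show that the center of the Hecke algebra of a type need not be stably rational, even for a split almost simple group. More precisely, the centers of all Bernstein blocks of all the groups $\SL_n/\mu_m$ over $F$ are stably rational if and only if $F=\BQ_p$ with $p$ odd. Over every other $F$, the group $\SL_{p^5}/\mu_{p^3}$ has a block whose center carries a non-zero unramified Brauer class. We also determine, over any $F$, the split reductive groups whose Hecke algebras have smooth center at every level. For these groups the center of each block is a polynomial ring with some variables inverted, and the Hecke algebras are free over their centers block by block.
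\end{abstract}
\maketitle

\section*{Introduction}
Throughout, $F$ is a non-archimedean local field of residue characteristic $p$. Algebraic groups over $F$ are written in boldface, and their groups of $F$-points in ordinary type.

Let $\bG$ be connected and reductive. The category of smooth complex representations of $G$ is a product of blocks $\fkR^\fks(G)$, and the center of a block is the ring of regular functions on a variety $\fkX_\fks$, which we call a Bernstein variety. The center of the Hecke algebra $\CH(G,K)$ of a compact open subgroup, or of the Hecke algebra $\CH(G,\rho)$ of a type, is a finite product of these rings. Boumasmoud and Ganapathy \cite{BG22} express it through the theory of types. Under hypotheses that hold when $\bG$ is tamely ramified and $p$ is prime to the order of the Weyl group, they obtain a Satake isomorphism
\[\CZ(\CH(G,\rho))\simeq \BC[{}^\dagger J_M/J_M]^{W(\rho_M)},\]
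where ${}^\dagger J_M/J_M$ is a lattice and the finite group $W(\rho_M)$ acts on its group ring by transport of structure.

We ask what kind of rings these are. For $\GL_n$, every Bernstein variety is of the form $\BA^a\times\BG_m^b$; we call such a variety \emph{elementary}. Two questions arise. For which groups does this remain true? And is it always true birationally, that is, is every Bernstein variety rational? We answer the first question for split groups, and we show that the answer to the second is no. We make no assumption on $p$ or on the characteristic of $F$.

For the spherical Hecke algebra of a split group, the first question goes back to Steinberg \cite{St75}. It was raised again by Rapoport for groups with connected center. Haines and Li \cite{HL26} prove, for quasi-split groups with connected center and under mild hypotheses, that the spherical Hecke algebra is a polynomial ring over that of the center, and they show that the analogue fails in general below Iwahori level. In Section \ref{sec:smooth} we prove that the following conditions on a split group $\bG$ are equivalent: every Bernstein variety is elementary; every $\CH(G,K)$ has smooth center; every $\CH(G,K)$ is projective over its center; and
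\[\bG\simeq \bG_1\times\Sp_{2n_1}\times\dots\times\Sp_{2n_r},\]
where the center of $\bG_1$ is a torus and the simple factors of $\bG_1$ have type $A$ or $B$ (see Theorem \ref{thm:smooth}). The almost simple groups in this list are $\PGL_n$, $\SO_{2n+1}$ and $\Sp_{2n}$.

Our main result concerns the second question. In Section \ref{sec:SL} we describe all the Bernstein varieties of the split groups $\SL_n/\mu_m$ (see Theorem \ref{thm:description}). We prove that they are stably rational if $p\nmid\gcd(m,n/m)$, and also if $F=\BQ_p$ with $p$ odd. We then prove that over \emph{every other} local field the group
\[\SL_{p^5}/\mu_{p^3}\]
has a Bernstein variety that is not stably rational (see Theorem \ref{thm:main}). For example, this happens for $\SL_{32}/\mu_8$ over $\BQ_2$. For a type attached to such a block, the center of the Hecke algebra cannot be given free coordinates, even after localizing and adjoining variables. To our knowledge no irrational Bernstein variety has appeared in the literature. The closest earlier example is a block of $\SL_8$ for which the finite group has no fixed point on the torus. It appears in work of Roche \cite{Roc02} and was revisited in \cite{AFO25, AP26}; its Bernstein variety is a rational surface. In our example with $p=2$, the irrationality is caused by exactly this failure of the action to be linear (see Remark \ref{rem:linear}).

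The invariant theory that we need is in Section \ref{sec:inv}. The Bernstein varieties of $\SL_n/\mu_m$ lead to norm equations for a finite group of characters of $\fkO_F^\times$. When this group is cyclic we use the results of Endo and Miyata \cite{EM75} on tori. When it is not, the obstruction that we use is the unramified Brauer group, as in the work of Saltman \cite{Sal84} and Bogomolov \cite{Bog87} on Noether's problem. Barge \cite{Ba97} showed that this obstruction can be non-zero for an affine action on a torus as soon as a Sylow subgroup is not cyclic. Our task is to find such an action among the rather special ones that come from supercuspidal representations.

We do not decide the rationality question for the almost simple groups of other types, apart from $\SO_{2n+1}$ and $\Sp_{2n}$. We also do not know whether the stably rational varieties above are all rational, or whether $p^5$ is the smallest possible degree.

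\section{Bernstein varieties and Hecke algebras}\label{sec:bern}
Let $\fkO_F$ be the ring of integers of $F$, and fix a uniformizer $\varpi$. For $z\in\BC^\times$, let $\nu_z$ be the unramified character of $F^\times$ with $\nu_z(\varpi)=z$. If $\tau$ is a representation of $\GL_k(F)$ and $\chi$ is a character of $F^\times$, we abbreviate $\tau\otimes(\chi\circ\det)$ to $\tau\otimes\chi$. Central characters are denoted by $\omega$. We write $\ind$ for compact induction and $\Ind_P^G$ for normalized parabolic induction.

\subsection{Bernstein varieties}\label{sec:facts}
Let $\fkX(G)$ be the set of conjugacy classes of pairs $(M,\sigma)$, where $M$ is a Levi subgroup of $G$ and $\sigma$ is an irreducible supercuspidal representation of $M$. It is the disjoint union of the inertial classes $\fkX_\fks$, $\fks\in\fkB(G)$. Fix $\fks=[M,\sigma]_G$ and a parabolic subgroup $P$ with Levi factor $M$. Let $X_\nr(M)=\Hom(M/{}^0M,\BC^\times)$ be the torus of unramified characters, and let $R=\BC[M/{}^0M]$ be its coordinate ring. Put $\fkt=[M,\sigma]_M$, let $\Irr^\fkt(M)$ be the set of unramified twists of $\sigma$, and let $W_\fkt$ be its stabilizer in $N_G(M)/M$. We use the following results of Bernstein (see \cite{BD84, Roc09}).
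\begin{enumerate}[(B1)]
\item We have $\fkX_\fks=\Irr^\fkt(M)/W_\fkt$. The map $X_\nr(M)\to\fkX_\fks$, $\xi\mapsto(M,\sigma\xi)$, is the quotient by a finite group of automorphisms of the variety $X_\nr(M)$. In particular $\fkX_\fks$ is normal. The center of $\fkR^\fks(G)$ is the subring $\fkZ^\fks=\CO(\fkX_\fks)$ of $R$.
\item The representation $\Pi=\Ind_P^G(\sigma\otimes R)$ is a finitely generated projective generator of $\fkR^\fks(G)$, on which $\fkZ^\fks$ acts through $R$.
\item The irreducible subquotients of $\Ind_P^G(\sigma\xi)$ are the irreducible representations with cuspidal support $(M,\sigma\xi)$. For $\xi$ in a dense open subset of $X_\nr(M)$, this induced representation is irreducible.
\end{enumerate}

\subsection{The center of a Hecke algebra}
Let $J$ be a compact open subgroup of $G$ and let $\rho$ be an irreducible smooth representation of $J$. Put $\CH(G,\rho)=\End_G(\ind_J^G\rho)$; for $J=K$ and $\rho$ trivial this is $\CH(G,K)$. Let $\CP^\fks$ be the component of $\ind_J^G\rho$ in $\fkR^\fks(G)$, and let $\fkS(J,\rho)$ be the finite set of those $\fks$ for which $\CP^\fks\neq0$. Then
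\[\CH(G,\rho)=\prod_{\fks\in\fkS(J,\rho)}\CH^\fks(G,\rho),\qquad \CH^\fks(G,\rho)=\End_G(\CP^\fks).\]
The pair $(J,\rho)$ is an $\fks$-type \cite{BK98} if $\ind_J^G\rho$ is a generator of $\fkR^\fks(G)$. Every block has a type, in any residue characteristic (see \cite[Theorem 1.1]{Nie26}). The first part of the next proposition is known (compare \cite{BH03} and \cite[Section 8]{HL26}). We include the proof because the other parts come from the same argument.

\begin{proposition}\label{prop:center}
Let $\fks\in\fkS(J,\rho)$.
\begin{enumerate}
\item The center of $\CH^\fks(G,\rho)$ is $\fkZ^\fks$.
\item If $\fkX_\fks$ is smooth, then $\CH^\fks(G,\rho)$ is a finitely generated projective $\fkZ^\fks$-module.
\item If $\CP^\fks$ generates $\fkR^\fks(G)$ and $\CH^\fks(G,\rho)$ is projective over $\fkZ^\fks$, then $\fkX_\fks$ is smooth.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $N=\Hom_G(\CP^\fks,\Pi)=\Hom_J(\rho,\Pi)$. Compact subgroups of $M$ act trivially on $R$, so the Mackey formula shows that $N$ is a free $R$-module of finite rank. Its fiber at $\xi$ is $\Hom_J(\rho,\Ind_P^G(\sigma\xi))$. By (B2), $\CP^\fks$ is a direct summand of some $\Pi^k$. Hence $N$ is a faithful module over $\CH^\fks(G,\rho)$. In particular $N\ne0$, so that $\fkZ^\fks$ embeds in $\CH^\fks(G,\rho)$.

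(1) Let $z$ be central. By (B3), the fiber of $N$ at a general $\xi$ is a simple module, so $z$ acts on it by a scalar. Therefore $z$ acts on $N$ by an element $f\in R$. For general $\xi$, the number $f(\xi)$ depends only on the isomorphism class of $\Ind_P^G(\sigma\xi)$, hence only on the image of $\xi$ in $\fkX_\fks$. So $f\in\fkZ^\fks$, and $z=f$ because $N$ is faithful.

(2) The $\fkZ^\fks$-module $\CH^\fks(G,\rho)$ is a direct summand of $N^k$. A finite surjective morphism of smooth irreducible varieties is flat, so $R$, and with it $N$, is projective over $\fkZ^\fks$.

(3) Now $\Pi$ is a direct summand of a power of $\CP^\fks$, so $N$ is a direct summand of a power of $\CH^\fks(G,\rho)$. Hence the regular ring $R$ is faithfully flat over $\fkZ^\fks$, and $\fkZ^\fks$ is regular.
\end{proof}

Since $\Pi$ is finitely generated, the $\fks$-component of $\ind_K^G1$ generates $\fkR^\fks(G)$ for all small enough $K$.

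\subsection{Elementary varieties}\label{sec:GL}
A variety is \emph{elementary} if it is isomorphic to $\BA^a\times\BG_m^b$ for some $a,b\ge0$.

Let us fix coordinates for $\GL_n$. A point $x\in\fkX(\GL_n(F))$ is a multiset of supercuspidal representations of general linear groups, of total degree $n$. Let $I$ index the distinct inertial classes in $x$. For $i\in I$, let $k_i$ be the multiplicity of the class, and choose a representation $\tau_i$ of $\GL_{n_i}(F)$ in it. Let $t_i$ be the number of unramified characters that fix $\tau_i$; it divides $n_i$. Then $\tau_i\otimes\nu_s\mapsto s^{t_i}$ identifies the class with $\BG_m$. The Bernstein variety through $x$ is the product of the $k_i$-th symmetric powers of these copies of $\BG_m$. Taking elementary symmetric functions, we write it as
\begin{equation}\label{eq:GL}
V\times\BG_m^I .
\end{equation}
Here the coordinate $c_i$ on $\BG_m^I$ is the product of the $k_i$ points in the $i$-th class, and the symmetric functions of lower degree are linear coordinates on the vector space $V$. On this variety $\omega_x|_{\fkO_F^\times}$ is constant, and $\omega_x(\varpi)$ is a constant multiple of $\prod_i c_i^{n_i/t_i}$.

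\begin{lemma}\label{lem:central}
Let $\bC$ be a split central torus in a connected reductive group $\widetilde\bG$, and let $\bG=\widetilde\bG/\bC$. Suppose that the Bernstein varieties of $\widetilde G$ are elementary. Then the Bernstein varieties of $G$ are the connected components of the reduced varieties $\{x\in\fkX_{\tilde\fks}\;|\;\omega_x|_C=1\}$, $\tilde\fks\in\fkB(\widetilde G)$, and they are elementary.
\end{lemma}
\begin{proof}
We have $G=\widetilde G/C$ by Hilbert's Theorem 90, so inflation identifies $\fkX(G)$ with the set of $x\in\fkX(\widetilde G)$ such that $\omega_x|_C=1$. Let $Z$ be the intersection of this set with $\fkX_{\tilde\fks}$, and suppose that it contains a point $(\widetilde M,\sigma)$. For $c\in C$, the function $x\mapsto\omega_x(c)$ is a unit on $\BA^a\times\BG_m^b$, hence a constant multiple of a character of $\BG_m^b$. So $Z$ is the product of $\BA^a$ and a coset of a closed subgroup of $\BG_m^b$, and its components are elementary.

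The set $Z$ is the image of the group $\{\xi\in X_\nr(\widetilde M)\;|\;\xi|_C=1\}$, whose identity component is $X_\nr(\widetilde M/C)$. Thus $Z$ is a finite disjoint union of closed irreducible subsets, each of which is the image of a Bernstein variety of $G$ under an injective morphism. A bijective morphism from an irreducible complex variety onto a normal one is an isomorphism, and the lemma follows.
\end{proof}

\section{Split groups with smooth center at every level}\label{sec:smooth}
In this section $\bG$ is split, with split maximal torus $\bT$, Weyl group $W$ and dual group $\widehat G\supset\widehat T$.

\subsection{Some groups whose Bernstein varieties are elementary}

\begin{lemma}\label{lem:classical}
The Bernstein varieties of $\Sp_{2n}(F)$ and of $\GSpin_{2n+1}(F)$ are elementary.
\end{lemma}
\begin{proof}
A Levi subgroup has the form $\bM=\GL_{n_1}\times\dots\times\GL_{n_r}\times\bG'$, where $\bG'$ belongs to the same series, with $\Sp_0=1$ and $\GSpin_1=\BG_m$. The group $N_G(M)/M$ is generated by the permutations of blocks of equal size and by one sign change for each block. Let $\sigma=\tau_1\otimes\dots\otimes\tau_r\otimes\sigma'$. The $i$-th sign change replaces $\tau_i$ by
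\[\tau_i^*=\tau_i^\vee\quad\text{for }\Sp_{2n},\qquad\qquad \tau_i^*=\tau_i^\vee\otimes\omega_{\sigma'}\quad\text{for }\GSpin_{2n+1},\]
and does not change the other factors. For $\Sp_{2n}$ this is seen by taking a representative in $\Sp_{2n_i}(F)$. For $\GSpin_{2n+1}$, the cocharacter lattice has a basis $e_0^*,\dots,e_n^*$ in which $e_0^*$ parametrizes the center and the short reflections are $e_j^*\mapsto e_0^*-e_j^*$ (see \cite{Asg02}). So the sign change agrees with $(g_i,g')\mapsto({}^tg_i^{-1},e_0^*(\det g_i)g')$ up to an $F$-point of the adjoint group of $\bM$. Such a point lifts to $M$, since the center of $\bM$ is a split torus.

After conjugating and twisting $\sigma$, we may assume that $\tau_i=\tau_j$ whenever $\tau_i$ is inertially equivalent to $\tau_j$ or to $\tau_j^*$. Then $W_\fkt$ is a product over the distinct $\tau_i$. If $\tau_i$ occurs $k$ times, the corresponding factor is $\{\pm1\}^k\rtimes S_k$ when $\tau_i^*$ is inertially equivalent to $\tau_i$, and is $S_k$ otherwise.

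Let $B$ be the coordinate ring of the inertial class of $\sigma'$; it is $\BC$ or $\BC[y^{\pm1}]$. The coordinate ring of $\Irr^\fkt(M)$ is $B[z_1^{\pm1},\dots,z_r^{\pm1}]$, and a sign change in $W_\fkt$ acts by $z_i\mapsto u_i/z_i$ with $u_i\in B^\times$. The invariants of $B[z_i^{\pm1}]$ under this involution form the polynomial ring $B[z_i+u_i/z_i]$. Taking symmetric functions gives the result.
\end{proof}

\begin{lemma}\label{lem:AB}
Suppose that the center of $\bG$ is a torus and that every simple factor of $\bG$ has type $A$ or $B$. Then the Bernstein varieties of $G$ are elementary.
\end{lemma}
\begin{proof}
Let $\bZ$ be the center of $\bG$. Choose a product $\bG_0$ of groups $\GL_n$ and $\GSpin_{2n+1}$ with the same adjoint group as $\bG$, and let $\widetilde\bG$ be the fiber product of $\bG$ and $\bG_0$ over this adjoint group. Then $\bG$ is the quotient of $\widetilde\bG$ by the center of $\bG_0$, which is a split torus, and $\bG_0=\widetilde\bG/\bZ$. The derived group of $\bG_0$ is simply connected, so $\bZ$ meets $\widetilde\bG^\der$ trivially. Hence $\bZ$ embeds in the split torus $\widetilde\bG/\widetilde\bG^\der$, of which it is a direct factor, and $\widetilde\bG\simeq\bG_0\times\bZ$. Now apply \eqref{eq:GL}, Lemma \ref{lem:classical} and Lemma \ref{lem:central}.
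\end{proof}

\subsection{Some singular Bernstein varieties}
The following lemma is a local form of a result of Steinberg \cite{St75}.

\begin{lemma}\label{lem:steinberg}
Let $\widehat H$ be a connected complex reductive group with maximal torus $\widehat T$ and Weyl group $W_H$. If $\widehat T/W_H$ is smooth, then $\widehat H^\der$ is the direct product of its simple factors, and each factor is simply connected or isomorphic to some $\SO_{2n+1}(\BC)$.
\end{lemma}
\begin{proof}
By the Chevalley--Shephard--Todd theorem, the stabilizer in $W_H$ of every point of $\widehat T$ is generated by reflections. Let $\Omega$ be the fundamental group of $\widehat H^\der$, viewed as the stabilizer of an alcove in the extended affine Weyl group. The alcove is a product of simplices, one for each simple factor. If $x$ is its barycenter, the stabilizer of $\exp(2\pi i x)$ in $W_H$ is the group of linear parts of $\Omega$. So $\Omega$ is generated by reflections.

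An element of $\Omega$ permutes the vertices of each simplex. It is a reflection if and only if it exchanges two vertices of one simplex and fixes all the other vertices. By the tables of \cite{Bou68}, this happens only for the non-trivial element of the fundamental group of an adjoint group of type $B_n$, $n\ge1$, where $B_1=A_1$ and $B_2=C_2$. Hence $\Omega$ is the direct sum of some of these groups of order $2$, which is the assertion.
\end{proof}

\begin{proposition}\label{prop:singular}
Suppose that $\fkX_{[T,\chi]_G}$ is smooth for every character $\chi$ of $T$ with $\chi^2=1$. Then $\widehat G=\widehat G_1\times\prod_i\SO_{2n_i+1}(\BC)$, where $\widehat G_1^\der$ is simply connected with simple factors of type $A$ or $C$.
\end{proposition}
\begin{proof}
For every $F$ there is a ramified quadratic character $\epsilon$ of $F^\times$. Let $\lambda\in X^*(\bT)=X_*(\widehat T)$, and put $\chi=\epsilon\circ\lambda$ and $s=\lambda(-1)\in\widehat T$. An element $w\in W$ fixes the inertial class of $\chi$ if and only if $w\lambda\equiv\lambda$ modulo $2X^*(\bT)$, that is, if and only if it lies in the stabilizer $W_s$ of $s$. It then fixes $\chi$. So $\fkX_{[T,\chi]_G}=\widehat T/W_s$.

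Take $\lambda=0$ and apply Lemma \ref{lem:steinberg}. A simple factor with trivial center is a direct factor of $\widehat G$, so we obtain the stated decomposition, with $\widehat G_1^\der$ simply connected. Suppose that $\widehat G_1$ has a simple factor that is not of type $A$ or $C$, and let $\theta$ be its highest root. Take $\lambda=\theta^\vee$. The centralizer $\widehat H$ of $s$ is connected because $\widehat G_1^\der$ is simply connected. Its Weyl group is $W_s$, and its roots are $\pm\theta$ and the roots orthogonal to $\theta$. So $s$ lies in the simple factor of $\widehat H$ with roots $\pm\theta$.

Outside types $A$ and $C$, exactly one simple root $\alpha$ is not orthogonal to $\theta$, and $\langle\alpha,\theta^\vee\rangle=\langle\theta,\alpha^\vee\rangle=1$. The first equality gives $\alpha(s)=-1$, so $s\ne1$. The second, together with $\langle\theta,\theta^\vee\rangle=2$, shows that $\alpha^\vee$ has coefficient $2$ in $\theta^\vee$. So $s$ is a product of elements $\beta^\vee(-1)$ with $\beta$ orthogonal to $\theta$, and it also lies in the product of the other simple factors of $\widehat H$. This contradicts Lemma \ref{lem:steinberg}.
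\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:smooth}
For a split connected reductive group $\bG$ over $F$, the following are equivalent.
\begin{enumerate}
\item For every $(J,\rho)$ and every $\fks\in\fkS(J,\rho)$, the center of $\CH^\fks(G,\rho)$ has the form $\BC[x_1,\dots,x_a,y_1^{\pm1},\dots,y_b^{\pm1}]$, and $\CH^\fks(G,\rho)$ is free over it.
\item For every compact open subgroup $K$, the algebra $\CH(G,K)$ is projective over its center.
\item For every compact open subgroup $K$, the center of $\CH(G,K)$ is smooth.
\item The variety $\fkX_{[T,\chi]_G}$ is smooth for every character $\chi$ of $T$ with $\chi^2=1$.
\item $\bG\simeq\bG_1\times\Sp_{2n_1}\times\dots\times\Sp_{2n_r}$ with $r\ge0$, where the center of $\bG_1$ is a torus and every simple factor of $\bG_1$ has type $A$ or $B$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2). Applying Proposition \ref{prop:center} to small subgroups $K$, we see that (2) implies that every $\fkX_\fks$ is smooth, and that this is equivalent to (3). So (2) implies (3), and (3) implies (4). Proposition \ref{prop:singular} is the dual form of the implication from (4) to (5). Finally assume (5). Every $\fkX_\fks$ is elementary by Lemmas \ref{lem:classical} and \ref{lem:AB}. Finitely generated projective modules over the coordinate ring of an elementary variety are free \cite{Sw78}, so (1) follows from Proposition \ref{prop:center}.
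\end{proof}

\begin{remark}
If $p$ is odd, the characters in (4) have depth zero. It is then enough to check (3) when $K$ is a pro-$p$ Iwahori subgroup.
\end{remark}

\section{Some invariant theory}\label{sec:inv}
Two finitely generated extensions of $\BC$ are \emph{stably isomorphic} if they become isomorphic after adjoining finitely many variables to each. An irreducible variety, or its function field, is \emph{stably rational} if the function field is stably isomorphic to $\BC$. In this section $A$ is a finite abelian group, and $X(A)=\Hom(A,\BC^\times)$.

\subsection{Monomial varieties}

\begin{lemma}\label{lem:torus}
Let a complex torus $S$ act on an irreducible affine variety $Z$. Then $\BC(Z)$ is purely transcendental over $\BC(Z)^S$.
\end{lemma}
\begin{proof}
The field $\BC(Z)$ is generated by eigenvectors of $S$. Their weights form a subgroup of $X^*(S)$. Eigenvectors whose weights form a basis of this subgroup generate $\BC(Z)$ over $\BC(Z)^S$, and they are algebraically independent over it.
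\end{proof}

\begin{definition}\label{def:monomial}
Let $I$ be a finite $A$-set. Let $A$ act linearly on $\BC\times\BC^I$, fixing the first coordinate $y$, and permuting the other coordinates $c_i$ up to scalars according to its action on $I$. Let $e_0$ and $e_i$, $i\in I$, be positive integers with no common factor, and let $c\in\BC^\times$. Suppose that the hypersurface
\[X=\Big\{y^{e_0}\prod_{i\in I}c_i^{e_i}=c\Big\}\]
is stable under $A$. If $V$ is a finite-dimensional representation of $A$, we call $Y=V\times X$ a \emph{monomial $A$-variety of exponent $e_0$}.
\end{definition}

In this situation, let $\Xi=\BZ\oplus\BZ[I]$ be the permutation lattice of monomials in $y$ and the $c_i$. The vector $e=(e_0,(e_i))$ is primitive and $A$-invariant. Put $\Lambda=\Xi/\BZ e$, and let $T_\Lambda$ be the complex torus with character lattice $\Lambda$. Then $X$ is an $A$-equivariant torsor under $T_\Lambda$. The variety $Y$ is elementary, and $\CO(Y)^\times/\BC^\times=\Lambda$.

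\subsection{Some quotients that are stably rational}
An $A$-lattice $\Lambda$ is \emph{quasi-permutation} if there is an exact sequence $0\to\Lambda\to Q\to Q'\to0$ with $Q$ and $Q'$ permutation lattices. Extensions between permutation lattices split, so this property is not affected by adding or removing a permutation summand. We need two known results.
\begin{enumerate}[(L1)]
\item If $A$ acts faithfully on a field $k$ and $\Lambda$ is quasi-permutation, then $k(\Lambda)^A$ is stably rational over $k^A$, where $k(\Lambda)$ is the fraction field of the group ring (see \cite[Theorem 1.7]{Len74}).
\item Let $A=\langle g\rangle$ be cyclic and let $C$ be an $A$-lattice with $H^1(B,C)=0$ for all subgroups $B\subset A$. For $d$ dividing $|A|$, let $\zeta_d$ be a primitive $d$-th root of unity, and let $C_d$ be the quotient of $C\otimes_{\BZ[A]}\BZ[\zeta_d]$ by its torsion, where $g\mapsto\zeta_d$. If every $C_d$ is free over $\BZ[\zeta_d]$, then $C\oplus Q'\simeq Q''$ for some permutation lattices $Q'$ and $Q''$ (see \cite{EM75}, and \cite{Sw10} for a detailed proof).
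\end{enumerate}

\begin{lemma}\label{lem:lattice}
Suppose that $A=A'\times A''$, where $A''$ is cyclic and $|A'|$ is prime to $e_0$. Then $\Lambda=\Xi/\BZ e$ is quasi-permutation.
\end{lemma}
\begin{proof}
We first reduce to the case $A'=1$. Write $e=(e_0,e')$, and let $Q_0=\BZ[I]^{A'}$. This is a permutation lattice, and it contains $e'$. Choose integers $r,s$ with $r|A'|+se_0=1$. On $\BZ\oplus\BZ[I]\oplus Q_0$, apply successively the equivariant automorphisms
\[(k,x,x')\mapsto\Big(k,\;x,\;x'+r\sum_{a\in A'}ax+ske'\Big),\qquad (k,x,x')\mapsto(k,\;x-x',\;x').\]
They carry $(e_0,e',0)$ to $(e_0,e',e')$ and then to $(e_0,0,e')$. Hence
\[\Lambda\oplus Q_0\simeq\BZ[I]\oplus(\BZ\oplus Q_0)/\BZ(e_0,e').\]
The last summand has the same shape as $\Lambda$, and $A'$ acts trivially on it.

So let $A=\langle g\rangle$ be cyclic. The dual lattice $\Lambda^\vee$ is the kernel of $e\colon\Xi^\vee\to\BZ$, and it contains $(g-1)\Xi^\vee$. Choose a permutation lattice $Q$ and an equivariant map $\phi\colon Q\to\Lambda^\vee$ that is surjective on $B$-invariants for every subgroup $B$. Define $C$ by the exact sequence
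\begin{equation}\label{eq:resolution}
0\longrightarrow C\longrightarrow\Xi^\vee\oplus Q\xrightarrow{\;(g-1,\,\phi)\;}\Lambda^\vee\longrightarrow0 .
\end{equation}
Then $H^1(B,C)=0$ for all $B$. The kernel of the projection $C\to Q$ is killed by $g-1$. So is its cokernel, because $(-\phi(x),(g-1)x)\in C$ for $x\in Q$. For $d>1$, it follows that $C_d$ becomes isomorphic to the free module $Q_d$ after inverting $\zeta_d-1$. Now $\zeta_d-1$ is a unit or a prime element of $\BZ[\zeta_d]$, so inverting it does not change the class group. Hence $C_d$ is free, and so is $C_1$.

By (L2), we may add a permutation lattice to the first two terms of \eqref{eq:resolution} so that both become permutation lattices. The dual of the resulting sequence shows that $\Lambda$ is quasi-permutation.
\end{proof}

\begin{proposition}\label{prop:rational}
Let $Y$ be a monomial $A$-variety of exponent $e_0$. Suppose that $A=A'\times A''$, where $A''$ is cyclic and $|A'|$ is prime to $e_0|A''|$. Then $\BC(Y)^A$ is stably rational.
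\end{proposition}
\begin{proof}
Let $S$ be the identity component of $T_\Lambda^A$. We claim that $A$ has a fixed point on $X/S$. Let $S_1\subset\BG_m^I$ be the subtorus of points whose coordinates are constant on each $A$-orbit in $I$. For each orbit $O$, choose an eigenvector of $A$ in $\BC^O$. Since $A$ is transitive on $O$, none of its coordinates is zero. Together these vectors give a point of $\BG_m^I/S_1$ that is fixed by $A$. Forgetting $y$ gives a surjection $X/S\to\BG_m^I/S_1$ whose fibers have cardinality dividing $e_0$. They are torsors under a finite abelian group of order prime to $|A'|$, so $A'$ fixes a point in the fiber over our fixed point.

Thus $(X/S)^{A'}$ is a torsor under $D=(T_\Lambda/S)^{A'}$. The group $\pi_0(D)$ is killed by $|A'|$, so $H^1(A'',\pi_0(D))=0$, and $A''$ stabilizes a component of $(X/S)^{A'}$. Let $g$ generate $A''$. Since $(T_\Lambda/S)^A$ is finite, the endomorphism $t\mapsto g(t)t^{-1}$ of $D^\circ$ is surjective. Hence $g$ has a fixed point on that component, which proves the claim.

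The claim gives an equivariant isomorphism $X/S\simeq T_\Lambda/S$. A representation of $A$ is a sum of characters, so it carries an action of a torus that commutes with $A$ and has a dense orbit. Let $V'$ be a faithful representation of $A$. By Lemma \ref{lem:torus}, the fields
\[\BC(Y)^A,\quad\BC(X)^A,\quad\BC(X/S)^A\simeq\BC(T_\Lambda/S)^A,\quad\BC(T_\Lambda)^A,\quad\BC(V'\times T_\Lambda)^A\]
are stably isomorphic. The last one is stably rational over $\BC(V')^A$ by Lemma \ref{lem:lattice} and (L1), and $\BC(V')^A$ is rational by Lemma \ref{lem:torus}.
\end{proof}

\subsection{A quotient that is not stably rational}\label{sec:example}
Let $E$ be a finitely generated extension of $\BC$. Each discrete valuation of $E$ that is trivial on $\BC$, with residue field $\kappa$, has a residue map $\Br(E)\to\Hom(\Gal(\bar\kappa/\kappa),\BQ/\BZ)$. The intersection of the kernels of these maps is the \emph{unramified Brauer group} $\Br_\nr(E)$. It is functorial in $E$ and is unchanged by purely transcendental extensions. In particular it vanishes if $E$ is stably rational (see \cite{Sal84} and \cite[Section 5]{CTS07}).

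Let $\zeta\in\BC$ be a primitive $p^2$-th root of unity. We take
\[A=\langle u\rangle\times\langle v\rangle,\qquad u\text{ of order }p,\quad v\text{ of order }p^2,\]
with the subgroups $A_0=1$, $A_1=\langle v\rangle$ and $A_2=\langle uv\rangle$. Define $\beta\in X(A)$ by $\beta(u)=1$ and $\beta(v)=\zeta$. Consider coordinates $y$ and $c_{j,b}$, where $j\in\{0,1,2\}$ and $b\in A/A_j$, on which $a\in A$ acts by
\begin{equation}\label{eq:action}
a\cdot y=y,\qquad a\cdot c_{0,b}=c_{0,a^{-1}b},\qquad a\cdot c_{1,b}=c_{1,a^{-1}b},\qquad a\cdot c_{2,b}=\beta(a)\,c_{2,a^{-1}b}.
\end{equation}
Put $N_j=\prod_{b\in A/A_j}c_{j,b}$. Then $N_0$, $N_1$ and $N_2^p$ are invariant, so $A$ acts on the hypersurface $X$ given by
\begin{equation}\label{eq:X}
y^{p^2}N_0\,N_1^p\,N_2^p=1 .
\end{equation}

\begin{proposition}\label{prop:brauer}
Let $V$ be any finite-dimensional representation of $A$, and let $Y=V\times X$. Then $\Br_\nr(\BC(Y)^A)$ has an element of order $p$.
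\end{proposition}
\begin{proof}
Put $L=\BC(Y)$ and $E=L^A$. The action is faithful, so $\Gal(L/E)=A$. We identify $X(A)$ with $H^2(A,\BZ)$. For $\lambda\in X(A)$ and $x\in E^\times$, let $(\lambda,x)=x\cup\lambda\in H^2(A,L^\times)\subset\Br(E)$ be the class of the cyclic algebra. It is bimultiplicative, and it vanishes if $x$ is a norm from $L^{\ker\lambda}$. Let $\chi=\beta^p$, a character of order $p$. We will show that
\[\alpha=(\chi,N_1)\]
is unramified and non-zero.

\emph{Step 1: two relations.} Choose $f\in L^\times$ with $a\cdot f=\beta(a)f$ for all $a\in A$. The elements $c_{2,b}/f$ are permuted by $A$. So their product $N_2'=N_2/f^p$ lies in $E$, and so does $h=f^{p^2}$. Equation \eqref{eq:X} becomes
\begin{equation}\label{eq:X2}
h\,y^{p^2}N_0\,N_1^p\,(N_2')^p=1 .
\end{equation}
The element $N_0$ is a norm from $L$. Also $L^{\ker\beta}=E(f)$, and $h$ is the norm of a constant multiple of $f$. Pairing \eqref{eq:X2} with $\beta$ therefore gives
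\begin{equation}\label{eq:rel1}
\alpha=(\chi,N_1)=-(\chi,N_2').
\end{equation}
Let $\gamma\in X(A)$ be the character of order $p$ with $\gamma(u)=\zeta^p$ and $\gamma(v)=1$. Pairing \eqref{eq:X2} with $\gamma$ gives
\begin{equation}\label{eq:rel2}
(\gamma,h)=0 .
\end{equation}

\emph{Step 2: $\alpha$ vanishes over $L^B$ for every proper subgroup $B$ of $A$.} We may assume that $B$ has index $p$. Then $B$ is $\ker\chi=\langle u,v^p\rangle$ or one of the groups $\langle u^iv\rangle$. The first case is clear. In the second, choose $j\in\{1,2\}$ with $A_j\ne B$. Then $B$ acts transitively on $A/A_j$, with stabilizer $\langle v^p\rangle=\ker(\chi|_B)$. If $j=1$, it follows that $N_1$ is the norm of $c_{1,1}$ from $L^{\langle v^p\rangle}$ to $L^B$. If $j=2$, then $N_2'$ is the norm of $c_{2,1}/f$. In both cases \eqref{eq:rel1} shows that $\alpha$ vanishes over $L^B$.

\emph{Step 3: $\alpha$ is unramified.} We follow Bogomolov's reduction to groups with two generators. Suppose that $\alpha$ has a non-zero residue at some valuation, and write the completion of $E$ as $\kappa(\!(t)\!)$ with $\BC\subset\kappa$. Choose $g\in\Gal(\bar\kappa/\kappa)$ on which the residue is non-zero. Let $k$ be the fixed field of $g$ and put $E'=k(\!(t)\!)$. Then $\alpha$ still has a non-zero residue over $E'$. If $B$ is the image in $A$ of the absolute Galois group of $E'$, then $L^B$ embeds in $E'$ over $E$. So $B=A$ by Step 2.

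Hence $\gamma$ and $\chi$ remain independent characters of order $p$ over $E'$. Under Kummer theory $\chi$ corresponds to $h$, because $f^p$ is a $p$-th root of $h$. Let $h'$ correspond to $\gamma$. The absolute Galois group of $k$ is procyclic, so $k^\times/k^{\times p}$ has order at most $p$, and
\[E'^\times/E'^{\times p}=k^\times/k^{\times p}\times\langle t\rangle/\langle t^p\rangle\]
has dimension at most $2$ over $\BZ/p\BZ$. Thus $h',h$ is a basis, and there is an element $c\in k^\times$ that is not a $p$-th power. The symbol of degree $p$ is an alternating pairing on this space, since $-1$ is a $p$-th power. It is not identically zero, since the symbol of $c$ and $t$ has a non-zero residue. So the symbol of $h'$ and $h$ is non-zero. This contradicts \eqref{eq:rel2}.

\emph{Step 4: $\alpha\ne0$.} Let $U=\CO(Y)^\times$. As $\CO(Y)$ is factorial, $L^\times/U$ is a permutation module. So $H^1(A,L^\times/U)=0$, and $H^2(A,U)$ embeds in $H^2(A,L^\times)$. It is therefore enough to show that $N_1\cup\chi$ is non-zero in $H^2(A,\Lambda)$, where $\Lambda=U/\BC^\times=\Xi/\BZ e$. Here
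\[\Xi=\BZ\oplus\BZ[A]\oplus\BZ[A/A_1]\oplus\BZ[A/A_2],\qquad e=(p^2,N_0,pN_1,pN_2),\]
and $N_j$ now denotes the sum of the basis vectors of $\BZ[A/A_j]$. Shapiro's lemma identifies $H^2(A,\BZ[A/A_j])$ with $X(A_j)$, and $N_j\cup\lambda$ with $\lambda|_{A_j}$. The kernel of $H^2(A,\Xi)\to H^2(A,\Lambda)$ consists of the classes $e\cup\lambda$ with $\lambda\in X(A)$. If it contained $N_1\cup\chi$, there would be a character $\lambda$ with
\[\lambda^p|_{A_1}=\chi|_{A_1}\qquad\text{and}\qquad\lambda^p|_{A_2}=1 .\]
But $\lambda^p(u)=1$, so this gives $\chi(v)=\lambda^p(v)=\lambda^p(uv)=1$, whereas $\chi(v)=\zeta^p\ne1$.
\end{proof}

\section{The Bernstein center of \texorpdfstring{$\SL_n/\mu_m$}{SL(n)/mu(m)}}\label{sec:SL}
Let $n=md$ and $\bG=\SL_n/\mu_m$. Put
\[\bH=(\GL_n\times\BG_m)/\{(z,z^m)\;|\;z\in\BG_m\},\qquad\delta(g,t)=\det(g)\,t^{-d}.\]
Then $\bG$ is the kernel of the character $\delta$ of $\bH$, and $\delta$ identifies $H/G$ with $F^\times$. By Lemma \ref{lem:central}, $\fkX(H)$ is the set of pairs $(x,\eta)$, where $x\in\fkX(\GL_n(F))$ and $\eta$ is a character of $F^\times$ with $\omega_x\eta^m=1$. Let $\CD$ be the group of smooth characters of $F^\times$. It acts on $\fkX(H)$ by twisting through $\delta$:
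\begin{equation}\label{eq:twist}
\chi\cdot(x,\eta)=(x\otimes\chi,\;\eta\chi^{-d}).
\end{equation}

We will use the local Langlands correspondence for general linear groups \cite{LRS93, HT01, Hen00}. It is a bijection from supercuspidal representations $\tau$ of $\GL_k(F)$ to irreducible $k$-dimensional representations $\varphi_\tau$ of the Weil group $W_F$. It respects twists and conductors, and $\det\varphi_\tau$ corresponds to $\omega_\tau$. Put
\[\Sigma(\tau)=\{\chi\in\CD\;|\;\tau\otimes\chi\simeq\tau\}.\]
This group is finite, because its elements occur in $\varphi_\tau\otimes\varphi_\tau^\vee$.

\subsection{Description of the Bernstein varieties}
Let $M_H$ be a Levi subgroup of $H$, possibly $H$ itself, and let $M=M_H\cap G$. We recall two standard facts.
\begin{enumerate}[(R1)]
\item The restriction to $M$ of an irreducible representation of $M_H$ is a finite direct sum of irreducible representations, which are conjugate under $M_H$. Every irreducible representation of $M$ occurs in such a restriction, and supercuspidality is preserved in both directions. Two irreducible representations of $M_H$ whose restrictions have a common constituent differ by a twist by $\chi\circ\delta$, $\chi\in\CD$ (see \cite[Section 2]{Tad92} and \cite{Hen01}).
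\item Fix a generic character $\psi$ of the upper unitriangular subgroup, and use its restrictions to define generic representations of standard Levi subgroups of $G$ and $H$. The space of Whittaker functionals of an irreducible representation has dimension at most one \cite{Sha74}. Its dimension is preserved by induction from a lower triangular parabolic subgroup \cite{Rod73}.
\end{enumerate}
By (R2) and (B3), there is at most one generic irreducible representation of $G$, or of $H$, with a given cuspidal support. For $H$ there is exactly one, since supercuspidal representations of general linear groups are generic.

\begin{theorem}\label{thm:description}
Let $\fkY$ be a Bernstein variety of $H$, and let $\CA$ be its stabilizer in $\CD$.
\begin{enumerate}
\item We have $\CA=\BC^\times\times A$, where $\BC^\times$ is the group of unramified characters and $A=\{\chi\in\CA\;|\;\chi(\varpi)=1\}$ is a finite group killed by $d$. The variety $\fkY$ is a monomial $A$-variety whose exponent divides $m$.
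\item There are a Bernstein variety $\fkX_\fks$ of $G$ and a surjective morphism $\fkY\to\fkX_\fks$ whose fibers are the $\CA$-orbits. We have $\fkZ^\fks=\CO(\fkY)^\CA$, and $\BC(\fkX_\fks)$ is stably isomorphic to $\BC(\fkY)^A$.
\item Up to conjugation by $H$, every Bernstein variety of $G$ arises in this way.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Unramified characters stabilize $\fkY$, so $\CA=\BC^\times\times A$. Let $(x,\eta)\in\fkY$, and use the notation of Section \ref{sec:GL} for $x$. The group $A$ permutes the finite set $I$, and the stabilizer of $i$ is finite because $\Sigma(\tau_i)$ is. So $A$ is finite. If $\chi\in A$, then $\chi^d$ is unramified by \eqref{eq:twist}, hence trivial. In particular $A$ fixes the function $y=\eta(\varpi)$.

The condition $\omega_x(\varpi)\eta(\varpi)^m=1$ says that $y^m\prod_ic_i^{n_i/t_i}$ takes a fixed value. Divide the exponents by their greatest common divisor to obtain $e_0$ and the $e_i$. By Lemma \ref{lem:central}, $\fkY=V\times X$, where $X$ is a level set of $y^{e_0}\prod_ic_i^{e_i}$. Twisting by $\chi\in A$ commutes with unramified twists, so in our coordinates it maps the class $i$ to the class $\chi i$ by multiplication by a constant. Hence $A$ acts linearly on $V$ and permutes the $c_i$ up to scalars.

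(2) Represent a point $z\in\fkX(H)$ by a pair $(M_H,\tau)$ with $M_H$ standard, and let $\pi_z$ be the generic irreducible representation of $H$ with cuspidal support $z$. Exactly one constituent $\sigma$ of $\tau|_M$ is generic. Put $r(z)=(M,\sigma)\in\fkX(G)$. Restriction to $G$ commutes with parabolic induction. So $r(z)$ is the cuspidal support of the unique generic constituent of $\pi_z|_G$, and it does not depend on the choice of $(M_H,\tau)$.

For $\xi\in X_\nr(M_H)$ we have $r(M_H,\tau\xi)=(M,\sigma\,\xi|_M)$. The restriction map $X_\nr(M_H)\to X_\nr(M)$ is surjective, because ${}^0M=M\cap{}^0M_H$. By (B1), $r$ therefore restricts to a morphism from $\fkY$ onto a Bernstein variety $\fkX_\fks$. The equality $r(z)=r(z')$ holds if and only if $\pi_z|_G$ and $\pi_{z'}|_G$ have the same generic constituent. By (R1), this holds if and only if $z'\in\CD\cdot z$. So the fibers of $r|_\fkY$ are the $\CA$-orbits.

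It follows that the induced morphism $\operatorname{Spec}\CO(\fkY)^\CA\to\fkX_\fks$ is bijective, hence an isomorphism, and that $\BC(\fkX_\fks)=\BC(\fkY)^\CA$. The last assertion is Lemma \ref{lem:torus}, applied to the action of $\BC^\times$ on $\fkY/A$.

(3) By (R1), every supercuspidal representation of $M$ is conjugate under $M_H$ to the generic constituent of some $\tau|_M$.
\end{proof}

\subsection{Supercuspidal representations with prescribed self-twists}

\begin{lemma}\label{lem:selftwist}\leavevmode
\begin{enumerate}
\item There is a supercuspidal representation $\tau$ of $\GL_p(F)$ with $\Sigma(\tau)=1$ and $\omega_\tau=1$.
\item Let $\Sigma\subset\CD$ be cyclic of order $p^2$. There is a supercuspidal representation $\tau$ of $\GL_{p^2}(F)$ with $\Sigma(\tau)=\Sigma$ and $\omega_\tau^p=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a simple supercuspidal representation with trivial central character. Its conductor has exponent $p+1$ (see \cite{KL15}), so $\varphi_\tau$ has Swan conductor $1$ and slope $1/p$. Let $\chi\in\Sigma(\tau)$ be non-trivial. Comparing central characters shows that $\chi$ has order $p$. If $\chi$ is ramified, it has slope at least $1$, and the Swan conductor of $\varphi_\tau\otimes\chi$ is at least $p$. If $\chi$ is unramified, then $\varphi_\tau$ is induced from the unramified extension of degree $p$, and its Swan conductor is divisible by $p$. Both are impossible.

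(2) Let $F'/F$ be the cyclic extension of degree $p^2$ attached to $\Sigma$ by class field theory, and let $g\in\Gal(F'/F)$ have order $p$. Let $U\subset F'^\times$ be the kernel of the norm to the fixed field of $g$. The map $x\mapsto x^{g-1}$ sends $F'^\times$ onto the infinite group $U$. Its kernel on $U$ is finite, and contains $U\cap F^\times$. Hence some element $x^{(g-1)^2}$ does not lie in $F^\times$, and there is a smooth character $\theta$ of $F'^\times/F^\times$ with $\theta^{(g-1)^2}\ne1$.

Let $h\ne1$ in $\Gal(F'/F)$. Then $g$ is a power of $h$, so $\theta^{(h-1)^2}\ne1$. Thus $\theta^h\theta^{-1}$ is not invariant under $h$, and in particular it does not factor through $N_{F'/F}$. It follows that the representation $\varphi$ of $W_F$ induced from $\theta$ is irreducible, and that $\varphi\otimes\chi\simeq\varphi$ if and only if $\chi\circ N_{F'/F}=1$, that is, $\chi\in\Sigma$. Since $\theta$ is trivial on $F^\times$, the determinant of $\varphi$ is that of the regular representation of $\Gal(F'/F)$. This is trivial for $p$ odd and quadratic for $p=2$. We take $\tau$ with $\varphi_\tau=\varphi$.
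\end{proof}

\subsection{Rationality of the center}

\begin{theorem}\label{thm:main}
Let $\bG=\SL_n/\mu_m$ over $F$.
\begin{enumerate}
\item If $p\nmid\gcd(m,n/m)$, or if $F=\BQ_p$ with $p$ odd, then every Bernstein variety of $G$ is stably rational.
\item In general, $\Br_\nr(\BC(\fkX_\fks))$ is killed by a power of $p$ for every $\fks\in\fkB(G)$.
\item Suppose that $F\ne\BQ_p$ or $p=2$, and let $n=p^5$ and $m=p^3$. Then there is an $\fks\in\fkB(G)$ with $\Br_\nr(\BC(\fkX_\fks))\ne0$. In particular $\fkX_\fks$ is not stably rational.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Theorem \ref{thm:description}, we have to show that $\BC(\fkY)^A$ is stably rational. Write $A=A_p\times A^{(p)}$, where $A_p$ is the Sylow $p$-subgroup. As $A$ embeds in the character group of $\fkO_F^\times$, the group $A^{(p)}$ is cyclic. If $p\nmid m$, apply Proposition \ref{prop:rational} with $A'=A_p$ and $A''=A^{(p)}$. If $p\nmid d$, then $A_p=1$. If $F=\BQ_p$ with $p$ odd, then $\fkO_F^\times$ is procyclic. In these two cases $A$ is cyclic, and we apply the proposition with $A'=1$.

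(2) By Proposition \ref{prop:rational}, the field $\BC(\fkY)^{A^{(p)}}$ is stably rational. So it splits every unramified class of $\BC(\fkY)^A$. Its degree over $\BC(\fkY)^A$ is a power of $p$, and the assertion follows.

(3) The group of principal units of $F$ is isomorphic to $\mu_{p^\infty}(F)\times\BZ_p^{[F:\BQ_p]}$ in characteristic $0$, and to $\BZ_p^\BN$ in characteristic $p$. Under our hypothesis it has a quotient $\BZ/p\BZ\times\BZ/p^2\BZ$. So we may regard the group $A=\langle u\rangle\times\langle v\rangle$ of Section \ref{sec:example} as a group of characters of $F^\times$ that are trivial on $\varpi$. We keep the notation $A_j$, $\zeta$ and $\beta$ of that section.

By Lemma \ref{lem:selftwist}, there are supercuspidal representations $\tau_0$ of $\GL_p(F)$ and $\tau_1,\tau_2$ of $\GL_{p^2}(F)$ with $\omega_{\tau_0}=\omega_{\tau_1}^p=\omega_{\tau_2}^p=1$ and
\[\Sigma(\tau_0)=1,\qquad\Sigma(\tau_1)=\langle v\rangle,\qquad\Sigma(\tau_2)=\langle uv\,\nu_\zeta^{-1}\rangle .\]
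For $b\in A$, put
\[\tau_{0,b}=\tau_0\otimes b,\qquad\tau_{1,b}=\tau_1\otimes b,\qquad\tau_{2,b}=\tau_2\otimes b\,\nu_{\beta(b)}^{-1}.\]
From the groups $\Sigma(\tau_j)$ we see that $\tau_{j,b}\simeq\tau_{j,b'}\otimes\nu_z$ if and only if $b\in b'A_j$ and $z=1$. These three groups are distinct, so representations with different $j$ are not twists of each other. Thus the $\tau_{j,b}$, $b\in A/A_j$, lie in distinct inertial classes, and $\tau_{j,b}\otimes\nu_z\mapsto z$ is a coordinate on the class of $\tau_{j,b}$.

Let $x_0$ be the multiset that contains each $\tau_{0,b}$ and each $\tau_{1,b}$ exactly $p-1$ times, and each $\tau_{2,b}$ once. Its degree is
\[(p-1)\,p^3\cdot p+(p-1)\,p\cdot p^2+p\cdot p^2=p^5 .\]
Its central character is trivial. Indeed, the product of the $\omega_{\tau_{0,b}}$ is $\prod_{b\in A}b^p=1$, and for $j=1,2$ the product of the $\omega_{\tau_{j,b}}$ is $\omega_{\tau_j}^p=1$.

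On the Bernstein variety of $\GL_n(F)$ through $x_0$ we have the coordinates $c_{j,b}$ of \eqref{eq:GL}. Put $N_j=\prod_bc_{j,b}$. For $x$ in this variety, $\omega_x$ is unramified and $\omega_x(\varpi)=N_0^pN_1^{p^2}N_2^{p^2}$. So $(x,\nu_y)$ lies in $\fkX(H)$ if and only if
\[\big(y^{p^2}N_0\,N_1^p\,N_2^p\big)^p=1 .\]
Hence equation \eqref{eq:X} defines a Bernstein variety $\fkY=V\times X$ of $H$.

Let $a\in A$. Twisting by $a$ fixes $\nu_y$, since $d=p^2$ and $a^{p^2}=1$. It sends $\tau_{j,b}\otimes\nu_z$ to $\tau_{j,ab}\otimes\nu_z$ for $j=0,1$, and it sends $\tau_{2,b}\otimes\nu_z$ to $\tau_{2,ab}\otimes\nu_{\beta(a)z}$. So $a$ acts on functions, by pull-back, as in \eqref{eq:action}. In particular it stabilizes $\fkY$. Conversely, a character that stabilizes $\fkY$ must carry $\tau_0$ into the inertial class of some $\tau_{0,b}$, so it lies in $\BC^\times\times A$ because $\Sigma(\tau_0)=1$. Thus $\CA=\BC^\times\times A$.

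By Theorem \ref{thm:description}, $G$ has a Bernstein variety whose function field is stably isomorphic to $\BC(V\times X)^A$. Its unramified Brauer group is non-zero by Proposition \ref{prop:brauer}.
\end{proof}

\begin{corollary}\label{cor:main}
The following conditions on $F$ are equivalent.
\begin{enumerate}
\item For every split almost simple group $\bG$ of type $A$ over $F$, every $\fks\in\fkB(G)$ and every $\fks$-type $(J,\rho)$, the fraction field of $\CZ(\CH(G,\rho))$ is stably rational.
\item For every such group and every compact open subgroup $K$, all the components of $\operatorname{Spec}\CZ(\CH(G,K))$ are stably rational.
\item $F=\BQ_p$ and $p$ is odd.
\end{enumerate}
\end{corollary}
\begin{proof}
By Proposition \ref{prop:center} and the existence of types, each of (1) and (2) says that all the Bernstein varieties of all the groups $\SL_n/\mu_m$ are stably rational. Now apply Theorem \ref{thm:main}.
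\end{proof}

\begin{remark}\label{rem:linear}
Let $p=2$, and let $\fks=[M,\sigma]_G$ be the class constructed above. The members of $x_0$ then lie in distinct inertial classes. By (R1), every element of $W_\fkt$ permutes the blocks of $M$ in the same way as some element of $A$. So $W_\fkt$ is abelian and is generated by two elements. When such a group acts linearly on a lattice $\Lambda$, the field $\BC(\Lambda)^{W_\fkt}$ has trivial unramified Brauer group (see \cite[Theorem 12]{Sal90}). Hence $\fkZ^\fks$ is not isomorphic, even stably and birationally, to the ring of invariants of any linear action of $W_\fkt$ on a lattice. In a Satake isomorphism for this block, the action on the group ring therefore cannot be replaced by one that comes from the lattice.
\end{remark}

\end{document}
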